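\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{TA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ph}{\varphi}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\wtl}{\widetilde}
\newcommand{\brr}{\bar{\mathrm{r}}}
\newcommand{\rr}{\mathrm{r}}
\DeclareMathOperator{\core}{core}

\begin{document}

\title[Intersecting subgroups in free groups and uncrossing]
{The intersection of subgroups in free groups and uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ivanov's theorem that the Walter Neumann coefficient of a finitely generated noncyclic subgroup $H_1$ of a free group is given by a linear program, is attained at a subgroup $H_2^*$, and is computable in exponential time. The new step is an uncrossing lemma, proved by inclusion--exclusion for the Euler characteristic. It shows that the edges of the Stallings graph of $H_2^*$ can be taken to be distinct sets of edges of the Stallings graph of $H_1$. As a result, the doubly exponential bound on the size of $H_2^*$ becomes singly exponential, and the graph of $H_2^*$ can be written out in full in exponential time.
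\end{abstract}

\maketitle

\section{Introduction}

For a free group $F$ of finite rank $\rr(F)$, the number $\brr(F) := \max(\rr(F)-1,0)$ is its reduced rank. Given finitely generated subgroups $H_1, H_2$ of $F$, put
$$
\brr(H_1,H_2) := \sum_{H_1gH_2} \brr(H_1 \cap gH_2g^{-1}),
$$
with one term for each double coset. Extending a result of Hanna Neumann \cite{N1}, Walter Neumann \cite{N2} bounded this sum by $2\brr(H_1)\brr(H_2)$. Friedman \cite{Fr} and Mineyev \cite{Mn} confirmed his conjecture that
\begin{equation}\label{shnc}
\brr(H_1,H_2) \le \brr(H_1)\brr(H_2).
\end{equation}

Ivanov \cite{Iv} studied the best constant in this inequality for a fixed noncyclic $H_1$. This is the {\em WN-coefficient}
$$
\sigma(H_1) := \sup_{H_2} \frac{\brr(H_1,H_2)}{\brr(H_1)\brr(H_2)},
$$
where $H_2$ ranges over the finitely generated noncyclic subgroups of $F$. We give a short proof of his main theorem, in the following stronger form. Here $\Gamma(H)$ is the Stallings graph of $H$, and $E\Gamma(H)$ is its set of oriented edges.

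\begin{thm}\label{th1}
Let $H_1$ be a finitely generated noncyclic subgroup of a free group $F$ of finite rank.
\smallskip

{\rm (a)} The number $-\sigma(H_1)\brr(H_1)$ is the optimal value of a linear programming problem
$$
\PP(H_1) = \max\{cx \mid Ax \le b\}
$$
whose coefficients are integers read off from $\Gamma(H_1)$.
\smallskip

{\rm (b)} Some optimal vertex of the dual problem
$$
\PP^*(H_1) = \min\{b^{\top}y \mid A^{\top}y = c^{\top},\ y \ge 0\}
$$
corresponds to a finitely generated noncyclic subgroup $H_2^*$ of $F$ such that $\brr(H_1,H_2^*) = \sigma(H_1)\brr(H_1)\brr(H_2^*)$ and
\begin{equation}\label{size}
|E\Gamma(H_2^*)| < 2^{|E\Gamma(H_1)|/2+1}.
\end{equation}
The number $\sigma(H_1)$ is rational, and $1/\brr(F) \le \sigma(H_1) \le 1$.
\smallskip

{\rm (c)} From $\Gamma(H_1)$, or from a finite generating set of $H_1$, a deterministic exponential time algorithm writes down and solves $\PP(H_1)$, computes $\sigma(H_1)$, and lists all vertices and edges of $\Gamma(H_2^*)$.
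\end{thm}

In \cite[Theorem 1.1]{Iv}, the right hand side of \eqref{size} is the larger number
$$
2^{2^{|E\Gamma(H_1)|/2+2\log_2 m}}, \qquad m = \rr(F)+1,
$$
and the algorithm returns only a succinct description of $\Gamma(H_2^*)$.
\smallskip

The problem $\PP(H_1)$ and the translation between its dual solutions and graphs are Ivanov's. We rederive them in Section~3. Related linear programs appear in \cite{Iv2} and \cite{W}. What is new here is the way in which $H_2^*$ is found. Ivanov starts from an arbitrary optimal vertex and assembles a graph from local pieces, whose multiplicities are obtained by clearing denominators. He then needs determinant estimates to bound the multiplicities, a case analysis to prove connectedness, and an encoding to describe a graph that may be too large to write down.

We show instead that the union of two sufficiently overlapping optimal pieces is again an optimal piece (Lemma~\ref{union}). The maximal pieces then fit together in exactly one way, {\em each being used once}, and $\Gamma(H_2^*)$ is a component of the resulting graph. None of the three arguments above is needed.
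\smallskip

Passing from two optimal objects to their union and intersection is the uncrossing technique of combinatorial optimization; see \cite{EG}. Supermodularity also enters Friedman's proof of \eqref{shnc}. For a different purpose, Shomroni \cite{Sh} uses submodularity to build graphs whose vertices and edges are subsets of a Stallings graph. To make two graphs overlap, we use the covering construction of M.~Hall \cite{Ha} in the form due to Stallings \cite{St}.

We assume standard facts on Stallings graphs and linear programming, stated in Section~2. As in \cite{Iv}, the theorem of Friedman and Mineyev is quoted only for the bound $\sigma(H_1) \le 1$, which restates it.

\section{Preliminaries}

All graphs are finite and may be disconnected. A graph $X$ has a set $VX$ of vertices and a set $EX$ of oriented edges. An edge $e$ has an initial vertex $e_-$ and an inverse $e^{-1} \ne e$. The degree of a vertex is the number of edges starting at it, so the Euler characteristic $\chi(X) = |VX| - |EX|/2$ satisfies
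\begin{equation}\label{deg}
-2\chi(X) = \sum_{v \in VX} (\deg v - 2).
\end{equation}
A {\em core graph} is a graph with no vertex of degree less than $2$, and $\core(X)$ is the largest core subgraph of $X$.

Let $\brr(X)$ be the sum of the reduced ranks of the fundamental groups of the components of $X$. Then $\brr(X) = -\chi(\core(X))$. Also $\brr(X) \ge -\chi(X)$, with equality if no component of $X$ is a tree. Passing to a subgraph does not increase $\brr$, so
\begin{equation}\label{sub}
-\chi(X') \le \brr(X) \quad \text{for every subgraph } X' \subseteq X.
\end{equation}

Write $F = \pi_1(U,o)$, where $U$ is either a bouquet of circles or, as in \cite{Iv}, the graph $U_m$ with two vertices joined by $m$ nonoriented edges. The proof is the same in both cases. A {\em $U$-graph} is a graph $Z$ with a map $\ph : Z \to U$, whose values are called {\em labels}. It is {\em reduced} if $\ph$ is an immersion, that is, if distinct edges with the same initial vertex have distinct labels. The pullback $Z_1 \times Z_2$ of two reduced $U$-graphs consists of the pairs of equally labeled vertices and the pairs of equally labeled edges. Its projections to $Z_1$ and $Z_2$ are immersions.

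A connected reduced $U$-graph $Z$ determines, through $\ph_*\pi_1(Z)$, a conjugacy class of finitely generated subgroups of $F$; see \cite{St}. If $Z$ is a nonempty core graph, it has a vertex labeled $o$, and so it is the Stallings graph of a subgroup in this class. If $Z_1, Z_2$ determine the classes of $K_1, K_2$, then by \cite{N2}, \cite{St},
\begin{equation}\label{pull}
\brr(K_i) = \brr(Z_i), \qquad \brr(K_1,K_2) = \brr(Z_1 \times Z_2).
\end{equation}

\begin{lemma}[Hall, Stallings]\label{hall}
Every immersion $C \to Z$ extends to a covering $\wtl Z \to Z$ of constant finite degree, where $\wtl Z$ contains $C$ as a subgraph.
\end{lemma}

\begin{proof}
Add isolated vertices to $C$ until all vertices of $Z$ have equally many preimages. The edges lying over a nonoriented edge of $Z$ define a partial bijection between the fibers over its two ends. Add edges to complete it to a bijection.
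\end{proof}

All vectors and linear programs below are over $\mathbb Q$. For the following facts, see \cite[Section 7.4 and Chapter 13]{S86}.

\begin{TA}
If the polyhedron $\{y \mid A^{\top}y = c^{\top},\ y \ge 0\}$ is nonempty and $b^{\top}y$ is bounded below on it, then the minimum of $b^{\top}y$ on it is attained and equals $\max\{cx \mid Ax \le b\}$. Testing a linear program for feasibility and finding its optimum take deterministic polynomial time in its size.
\end{TA}

\section{The linear programming problem $\PP(H_1)$}

From now on, fix
$$
Y := \core(\Gamma(H_1)), \qquad \tau := \sigma(H_1)\brr(H_1).
$$
The number $\tau$ is finite by Walter Neumann's bound. Since $\brr(H_1,F) = \brr(H_1)$, we have $\sigma(H_1) \ge 1/\brr(F)$, and so $\tau > 0$.

For a reduced $U$-graph $Z$ and a subgraph $W \subseteq Y \times Z$, define the {\em defect}
$$
\delta(W,Z) := \chi(W) - \tau\chi(Z).
$$
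By \eqref{sub}, and by \eqref{pull} applied to each component of $Z$, we have $-\chi(W) \le \brr(Y \times Z) \le \tau\brr(Z)$. Hence
\begin{equation}\label{def}
\delta(W,Z) \ge 0 \quad \text{if no component of $Z$ is a tree.}
\end{equation}
Call $(W,Z)$ a {\em pair} if $W$ is a core graph and the projection $W \to Z$ is surjective. Then $Z$ is a core graph too, so \eqref{def} applies. The defect is additive over the components of $Z$. Thus, if a pair has defect $0$, so does its part over any component of $Z$.
\smallskip

A {\em block} is a nonempty set $B$ of equally labeled edges of $Y$. Its edges have distinct initial vertices, because $Y$ is reduced, and their inverses form a block $B^{-1} \ne B$.

For $s \subseteq EY$, put $s_- := \{e_- \mid e \in s\}$. A nonempty set $s$ is a {\em star} if the vertices of $s_-$ have a common label and at least two edges of $s$ start at each of them. Sorting the edges of $s$ by their labels partitions $s$ into the {\em blocks of $s$}. Put
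$$
d(s) := (\text{the number of blocks of } s) - 2, \qquad n(s) := |s| - 2|s_-|.
$$

A pair $(W,Z)$ assigns a block to each edge $f$ of $Z$ and a star to each vertex $z$ of $Z$:
$$
B(f) := \{e \in EY \mid (e,f) \in EW\}, \qquad s(z) := \bigcup_{f_- = z} B(f).
$$
Since $Z$ is reduced, the sets $B(f)$ in this union are exactly the blocks of $s(z)$. The {\em vector of the pair} is $y = (y_s)$, where $y_s$ is the number of vertices $z$ with $s(z) = s$.

For any vector $y$ indexed by the stars, put
$$
d(y) := \sum_s y_s d(s), \qquad n(y) := \sum_s y_s n(s), \qquad \delta(y) := \tfrac12\big(\tau d(y) - n(y)\big).
$$
Let $y(B)$ be the sum of $y_s$ over the stars $s$ that have $B$ as one of their blocks. We say that $y$ is {\em balanced} if $y \ge 0$ and $y(B) = y(B^{-1})$ for every block $B$.

\begin{lemma}\label{dict}
The vectors of pairs are exactly the balanced integer vectors. If $y$ is the vector of $(W,Z)$, then
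$$
d(y) = -2\chi(Z), \qquad n(y) = -2\chi(W), \qquad \delta(y) = \delta(W,Z).
$$
Consequently, $\delta(y) \ge 0$ for every balanced vector $y$.
\end{lemma}

\begin{proof}
For the vector of a pair, $y(B)$ counts the edges $f$ with $B(f) = B$. So $y$ is balanced, because $B(f^{-1}) = B(f)^{-1}$. Moreover, $d(s(z)) = \deg z - 2$, and $n(s(z))$ is the sum of $\deg w - 2$ over the vertices $w$ of $W$ above $z$. The formulas now follow from \eqref{deg}.

Conversely, let $y$ be a balanced integer vector. For each star $s$, take $y_s$ vertices with the label of $s_-$. At each of them start one edge $f$ for each block $B$ of $s$, give $f$ the label of $B$, and set $B(f) := B$. Match the edges carrying $B$ bijectively with those carrying $B^{-1}$, and declare matched edges to be mutually inverse. This defines a reduced $U$-graph $Z$. The edges $(e,f)$ with $e \in B(f)$, together with their ends, form a core subgraph $W$ of $Y \times Z$, and $(W,Z)$ is a pair with vector $y$.

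The last claim follows from \eqref{def} after clearing denominators.
\end{proof}

Take a variable $x_0$, and a variable $x_B$ for one block $B$ out of each set $\{B,B^{-1}\}$. Write $x_{B^{-1}} := -x_B$. The problem $\PP(H_1)$ is to maximize $-x_0$ subject to
\begin{equation}\label{primal}
\sum_{B \text{ a block of } s} x_B - d(s)x_0 \le -n(s) \qquad \text{for every star } s.
\end{equation}
For $U = U_m$, these are the inequalities of \cite[Section 3]{Iv} in different notation. Transposing, we see that the dual problem $\PP^*(H_1)$ is
\begin{equation}\label{dual}
\min\{-n(y) \mid y \text{ is balanced},\ d(y) = 1\}.
\end{equation}

Suppose that $\brr(H_1,H_2) > 0$, as is the case for $H_2 = F$. Let $W := \core(Y \times \Gamma(H_2))$, let $Z$ be the image of $W$ in $\Gamma(H_2)$, and let $y$ be the vector of the pair $(W,Z)$. By Lemma~\ref{dict}, \eqref{sub} and \eqref{pull},
\begin{equation}\label{corr}
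n(y) = 2\brr(H_1,H_2), \qquad 0 < n(y)/\tau \le d(y) \le 2\brr(H_2).
\end{equation}
We say that the feasible vector $y/d(y)$ of \eqref{dual} {\em corresponds} to $H_2$.

\begin{lemma}\label{opt}
Both $\PP(H_1)$ and $\PP^*(H_1)$ attain the optimal value $-\tau$.
\end{lemma}

\begin{proof}
On the feasible set of \eqref{dual} we have $n \le \tau$ by Lemma~\ref{dict}. At the vector corresponding to $H_2$ we have $n \ge \brr(H_1,H_2)/\brr(H_2)$ by \eqref{corr}. So the supremum of $n$ is $\tau$, and Theorem~A applies.
\end{proof}

\section{Applying the method of uncrossing}

A pair $(W,Z)$ is {\em tight} if $\delta(W,Z) = 0$ and $|B(f)| \ge \tau$ for every $f \in EZ$. A star is {\em tight} if it occurs at a vertex of some tight pair.

\begin{lemma}\label{exist}
Some tight star has at least three blocks.
\end{lemma}

\begin{proof}
By Lemmas~\ref{dict} and~\ref{opt}, a multiple of an optimal solution of \eqref{dual} is the vector of a pair $(W,Z)$ with defect $0$ and $\chi(Z) < 0$. Passing to a component, we may assume that $Z$ is connected. It has a vertex of degree at least $3$, so it suffices to show that this pair is tight.

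Delete $f^{\pm 1}$ from $Z$, and delete the edges above them from $W$. The defect becomes $|B(f)| - \tau$. No component of the rest of $Z$ is a tree. Indeed, if $f$ does not separate $Z$, the rest is connected and has $\chi \le 0$. If $f$ separates $Z$, a tree on either side would contain a vertex of degree $1$ in $Z$. Hence $|B(f)| \ge \tau$ by \eqref{def}.
\end{proof}

\begin{lemma}\label{union}
If $s_1, s_2$ are tight stars and $|(s_1)_- \cap (s_2)_-| \ge \tau$, then $s_1 \cup s_2$ is a tight star.
\end{lemma}

\begin{proof}
Let $s_i$ occur at the vertex $z_i$ of a tight pair $(W_i,Z_i)$, for $i = 1,2$. Since $\tau > 0$, the vertices $z_1, z_2$ have the same label. Let $C$ be the component of $Z_1 \times Z_2$ that contains $z := (z_1,z_2)$. By Lemma~\ref{hall}, the projection $C \to Z_i$ extends to a finite covering $\wtl Z_i \to Z_i$. Let $\wtl W_i \subseteq Y \times \wtl Z_i$ be the preimage of $W_i$. Passing to the covering preserves stars and multiplies the defect by the degree. So $(\wtl W_i,\wtl Z_i)$ is a tight pair, and its star at $z$ is $s_i$.

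Glue $\wtl Z_1$ and $\wtl Z_2$ along $C$ to obtain a $U$-graph $Z$. This graph is reduced. Indeed, suppose that equally labeled edges $f_1$ of $\wtl Z_1$ and $f_2$ of $\wtl Z_2$ start at the same vertex of $C$. Their images form an edge $f$ of $Z_1 \times Z_2$ starting at that vertex. Thus $f$ lies in $C$, and $f_1 = f = f_2$ because each $\wtl Z_i$ is reduced.

Inside $Y \times Z$, put
$$
W := \wtl W_1 \cup \wtl W_2, \qquad W_0 := \wtl W_1 \cap \wtl W_2 \subseteq Y \times C.
$$
Then $(W,Z)$ is a pair, all its blocks have at least $\tau$ edges, and its star at $z$ is $s_1 \cup s_2$. By inclusion--exclusion for $\chi$,
$$
\delta(W,Z) + \delta(W_0,C) = \delta(\wtl W_1,\wtl Z_1) + \delta(\wtl W_2,\wtl Z_2) = 0.
$$
Since $\delta(W,Z) \ge 0$, it remains to show that $\delta(W_0,C) \ge 0$.

If $C$ is not a tree, this is \eqref{def}. If $C$ is a tree, then each component of $W_0$ immerses, and hence embeds, in $C$. So $W_0$ is a forest in which the vertices above $z$ lie in different components. By hypothesis there are at least $\tau$ such vertices. Therefore $\chi(W_0) \ge \tau = \tau\chi(C)$.
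\end{proof}

A {\em maximal star} is a tight star that is contained in no other tight star.

\begin{lemma}\label{max}
There is a tight pair in which every maximal star occurs exactly once and no other star occurs. Distinct edges of this pair carry distinct blocks.
\end{lemma}

\begin{proof}
Let $B$ be a block of a maximal star $s$. It has at least $\tau$ initial vertices, so Lemma~\ref{union} shows that
\begin{equation}\label{absorb}
\text{every tight star that contains $B$ is contained in $s$.}
\end{equation}
In particular, $B$ is a block of no other maximal star.

The set of blocks of tight stars is closed under inversion, since $B(f^{-1}) = B(f)^{-1}$. Hence $B^{-1}$ lies in a tight star, and so in a block $D$ of some maximal star. In turn, $D^{-1} \supseteq B$ is a block of a tight star. By \eqref{absorb} we get $D^{-1} \subseteq s$, and thus $D^{-1} = B$. So $B^{-1}$ is also a block of a maximal star.

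Put $y_s := 1$ if $s$ is maximal and $y_s := 0$ otherwise. We have shown that $y(B) = y(B^{-1}) \le 1$ for every block $B$. By Lemma~\ref{dict}, $y$ is the vector of a pair. Its edges carry distinct blocks, each with at least $\tau$ edges.

Finally, choose for each maximal star a tight pair in which it occurs, and let $y'$ be the sum of the vectors of these pairs. Then $y' - y$ is balanced, so
$$
0 \le \delta(y) \le \delta(y) + \delta(y'-y) = \delta(y') = 0.
$$
Hence the pair with vector $y$ is tight.
\end{proof}

\section{Proof of Theorem~\ref{th1}}

\begin{proof}[Proof of Theorem~\ref{th1}]
(a) This is Lemma~\ref{opt}.
\smallskip

(b) By Lemma~\ref{exist}, some maximal star has at least three blocks. Restrict the pair of Lemma~\ref{max} to a component in which such a star occurs. We obtain a tight pair $(W^*,Z^*)$, where $Z^*$ is a connected core graph and $\chi(Z^*) < 0$. Let $H_2^*$ be a subgroup with $\Gamma(H_2^*) = Z^*$. It is finitely generated and noncyclic.

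The graph $W := \core(Y \times Z^*)$ contains $W^*$, and $0 \le \delta(W,Z^*) \le \delta(W^*,Z^*) = 0$ by \eqref{def} and \eqref{sub}. So $(W,Z^*)$ is tight as well, and the maximality of the stars of $(W^*,Z^*)$ gives $W = W^*$. By \eqref{pull}, the vanishing of the defect says that
$$
\brr(H_1,H_2^*) = \tau\brr(H_2^*) = \sigma(H_1)\brr(H_1)\brr(H_2^*).
$$
In particular, $\sigma(H_1)$ is rational. The bound $\sigma(H_1) \ge 1/\brr(F)$ was noted in Section~3, and $\sigma(H_1) \le 1$ is \eqref{shnc}.

Let $y^*$ be the vector of $(W^*,Z^*)$. Then $y^*/d(y^*)$ corresponds to $H_2^*$, and it is optimal for \eqref{dual} because $\delta(y^*) = 0$. To see that it is a vertex, let $y$ be any feasible vector that vanishes outside the stars of $Z^*$. The blocks $B(f)$ are distinct, so the equation $y(B(f)) = y(B(f)^{-1})$ says that $y$ takes equal values at the two ends of $f$. Since $Z^*$ is connected and $d(y) = 1$, we get $y = y^*/d(y^*)$. This point is therefore a face of the feasible polyhedron, that is, a vertex.

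For the size bound, choose an orientation of $U$ and lift it to $Y$. For every block $B$, one of $B, B^{-1}$ is a nonempty subset of the $|EY|/2$ positively oriented edges. Since distinct edges of $Z^*$ carry distinct blocks,
$$
|EZ^*| \le 2\big(2^{|EY|/2} - 1\big) < 2^{|E\Gamma(H_1)|/2+1}.
$$

(c) Stallings folding \cite{St} produces $Y$ in polynomial time, and $N := |EY|$ is at most linear in the size of the input. Stars and blocks are subsets of $EY$, and the coefficients in \eqref{primal} have absolute value at most $N$. By Theorem~A, we can write down and solve $\PP(H_1)$ in time $2^{O(N)}$. This gives $\tau$ and $\sigma(H_1) = \tau/\brr(Y)$.

By Lemma~\ref{dict}, after clearing denominators, a star $s$ is tight if and only if there is a balanced vector $y$ such that
$$
\delta(y) = 0, \quad y_s \ge 1, \quad y_t = 0 \ \text{ whenever some block of $t$ has fewer than $\tau$ edges}.
$$
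This is a linear feasibility problem of size $2^{O(N)}$. Solving it for each $s$, we find all tight stars, and hence all maximal stars, in time $2^{O(N)}$. Take the maximal stars as vertices. For each of their blocks $B$, draw an edge with the label of $B$ from the star with block $B$ to the star with block $B^{-1}$. This is the graph of Lemma~\ref{max}, and we output a component that has a vertex of degree at least $3$.
\end{proof}

We close by noting that the graph of Lemma~\ref{max} accounts for every noncyclic subgroup $H_2$ at which $\sigma(H_1)$ is attained. Put $Z := \core(\Gamma(H_2))$. The edge deletion in the proof of Lemma~\ref{exist} shows that $(\core(Y \times Z),Z)$ is a tight pair. By Lemma~\ref{union}, each of its blocks lies in a unique maximal star. Sending $z$ to the maximal star that contains $s(z)$ therefore defines a label-preserving map from $Z$ to the graph of Lemma~\ref{max}. Thus $H_2$ is conjugate into one of the finitely many subgroups $H_2^*$ constructed above.

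\end{document}
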